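# Black Hole Superradiance and the End of the Gravitational Auger Cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-gravity drains a superradiant scalar cloud by scattering its bosons into other levels. We determine when this gravitational Auger effect stops, by testing a cloud of azimuthal number $m$ against the entire hydrogenic spectrum, using leading-order rates at small gravitational coupling $\alpha$. The $m=1$ cloud is unstable at every mass. For $m\ge2$, subject to a non-resonance condition that holds for all $m\le5$, there is a window of cloud mass in which no level grows, either by scattering or by superradiance. For the $322$ cloud the window is $0.05\,\alpha^8<M_c/M<3.8\,\alpha^{7/2}$ as $\alpha\to0$, and both edges are sharp. A remnant in this window halts the spin-down of the black hole until it has annihilated. The $m=3$ stage is then postponed to $t\simeq3\times10^7\alpha^{-26}GM$, compared with $10^{10}\alpha^{-18}GM$ for independent levels.

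---

A light scalar of mass $\mu$ spins down a Kerr black hole (BH) of mass $M$ in stages. For $\alpha=GM\mu\ll1$, the level $211$ grows until superradiance (SR) saturates, followed by $322$ and then by levels of larger azimuthal number. The later stages set the high-mass reach of spin-based searches [1].

Foster and Rodd [2] and Bošković *et al.* [3] showed that self-gravity disrupts this sequence. The process $211+211\to322+\mathrm{BH}$ empties the first cloud, and scattering into the overtones $n44$ holds the second far below saturation. The $211$–$322$ rate has since been computed in full general relativity [4], and the analysis has been extended to vectors [5]. Beyond the first cloud, the scalar results come from evolving a finite set of levels: 33 in Refs. [2, 4], and 215 in Ref. [3], with self-gravity included up to $n=20$. Truncation is a real concern, since with a quartic coupling some evolutions remain unconverged at $n=45$ [6].

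Graviton transitions between levels [7] compete with this scattering, and two known results on that competition are the closest to ours. Bošković *et al.* found that each pair $\{322,n44\}$ has a fixed point at which the two processes balance [3]. Cannizzaro *et al.* found that transitions into a large $322$ cloud can inhibit the growth of $433$ [6]. Neither result decides whether a cloud can hold *every* other level in check. That requires a cloud light enough to stop all Auger channels and heavy enough to stop all superradiant ones.

In this *Letter* we show that such clouds exist for $m\ge2$ and do not exist for $m=1$. We prove this for the leading-order rate equations with no truncation in any quantum number, and we locate the edges of the stable range. The earlier spin-down found in Ref. [2] is therefore special to the $m=2$ stage. Behind a stable remnant, the next stage starts parametrically later.

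**Growth Rates.** Consider a real scalar occupying the level $P=|m+1,m,m\rangle$, with mass fraction $q=\mu N_P/M$. The BH sits at the SR threshold of this level, $m\Omega_H=\omega_P$. Following the method of Ref. [8], we ask whether any other level $b=|n\ell k\rangle$ can grow, where $k$ is its azimuthal number.

For $N_P\gg1$, the rate equations of Ref. [2] linearize to $\dot N_b=\mu\gamma_bN_b$, with

$$
\gamma_b=\Gamma_b-qT_b+q^2A_b .\tag{1}
$$

Reference [4] uses the same expansion for $322$ in a $211$ background. The three terms are as follows.

- $\Gamma_b$ is the SR rate [9], negative for an absorbed level.
- $T_b$ describes stimulated graviton transitions, computed from the leading multipoles [10]. It is positive when $b$ lies above $P$ and negative when it lies below.
- $A_b$ describes $P+P\to b+X$, including BH recoil. It is positive if the partner $X$ escapes or is absorbed, and negative if $X$ is superradiant.

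We call the cloud *stable* if $\gamma_b<0$ for every $b\ne P$. Explicit rates are given in the Supplemental Material (SM).

We assume that the partner is not accidentally degenerate with a bound level:

$$
\frac{2}{(m+1)^2}=\frac1{n^2}+\frac1{N^2}\quad\text{only for integers } n=N=m+1 .\tag{2}
$$

Any other solution has one of its two integers strictly between $(m+1)/\sqrt2$ and $m+1$. Checking these few values shows that Eq. (2) holds for all $m\le5$.

**The Stability Window.** Our main result is the following.

> **Theorem.** Fix $m$ obeying Eq. (2) and $0<\delta<1$. For all sufficiently small $\alpha$:
>
> 1. If $m=1$, the cloud is unstable for every $q$.
> 2. If $m\ge2$, there is a constant $c_m>0$ such that the cloud is unstable for $q<(1-\delta)q_-$, where $q_-=c_m\alpha^{4m}$. For $m=2$, $0.0495<c_2<0.0505$.
> 3. If $m=2$, the cloud is stable for $(1+\delta)q_-\le q\le(1-\delta)q_+$ and unstable for $q>(1+\delta)q_+$, where $q_+\simeq3.84\,\alpha^{7/2}$.
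> 4. If $m\ge3$, there are constants $c_m',c_m''>0$ such that the cloud is stable for $(1+\delta)q_-\le q\le c_m'\alpha^{4m-8}$ and unstable for $c_m''\alpha^{4m-8}\le q\le1$.

The proof is in the SM. The mechanism is that every superradiant level has $k>m$, and so lies above $P$ and can decay into it. Raising $\ell$ by one costs $\alpha^4$ in the SR rate but only $\alpha^2$ in the transition rate, so distant levels are the easiest to damp.

The hardest levels to damp have $\ell=k=m+1$. Parity forbids a mass quadrupole for them, leaving $T_b\sim\alpha^9$ against $\Gamma_b\sim\alpha^{4m+9}$. This sets $q_-$.

The strongest Auger gain among superradiant levels has an $s$-wave partner and $\ell=k=2m$. For $m=1$ this is the same family of levels that sets $q_-$, and with $y=q/\alpha^4$,

$$
\gamma_{322}\simeq\alpha^{13}\left(1.4\times10^{-4}-5.2\times10^{-6}\,y+0.134\,y^2\right).\tag{3}
$$

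The last coefficient is that of Ref. [2]. Without it, transitions would damp $322$ for $q>28\alpha^4$. With it, the quadratic has no real root.

For $m\ge2$ the two families separate. Auger gain in the superradiant levels then requires $q\gtrsim\alpha^{2m-2}$, far above $q_-$, and a window opens.

**The $322$ Remnant.** The lower edge for $m=2$ comes from the tower $n33$. Up to an octupole correction, which is below 2% as $n\to\infty$,

$$
\frac{\Gamma_{n33}}{T_{n33}}=\frac{\alpha^8}{3\,225\,600}\left(1-\frac9{n^2}\right)^5\left(\frac{n+3}{n-3}\right)^{2n}.\tag{4}
$$

This expression is largest as $n\to\infty$. The level $433$ alone would give only $0.029\,\alpha^8$.

The asymptotic upper edge comes from $322+322\to211+\infty$, which competes with the absorption of $211$. The overtones $n44$ impose a second ceiling, the fixed points $T_b/A_b$ of Ref. [3]. We obtain these for arbitrary $n$ in the SM, and find

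$$
\frac{T_{n44}}{A_{n44}}\simeq5\times10^{-3}\alpha^2\quad(n=5),\qquad \frac{T_{n44}}{A_{n44}}\to1.4\times10^{-3}\alpha^2\quad(n\to\infty).\tag{5}
$$

The sequence has a nonzero limit, so the overtone cascade cannot drain the cloud indefinitely. The limit lies below $q_+$ once $\alpha\gtrsim0.005$, and is then the more restrictive ceiling.

A cascade might still overshoot the window. This cannot happen if $P$ interacts only with superradiant levels, through the processes in Eq. (1) and through emission channels that return a quantum to $P$. This class includes the two-state systems of Ref. [3] and allows any number of overtones. Setting annihilation aside and writing $q_b=\mu N_b/M$,

$$
\frac{\dot N_P}{\mu N_P}\ge\Gamma_P+\sum_bq_b\,(T_b-2qA_b).\tag{6}
$$

While $\Gamma_P\ge0$, scattering therefore cannot push $q$ below $\frac12\inf_b(T_b/A_b)$, which is at least of order $\alpha^{2m-2}\gg q_-$. We have not proved this for the full nonlinear network. The numerical evolutions of Ref. [3] are consistent with it, ending at $q\sim10^{-5}$–$10^{-4}$.

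The window also survives a quartic $|\lambda|=(\mu/f)^2$. The quartic multiplies our bounds on the Auger amplitudes by $\xi=1+\pi\alpha^2M_{\rm pl}^2/f^2$, where $M_{\rm pl}=(8\pi G)^{-1/2}$. The $322$ cloud is then stable from just above $q_-$ up to a constant times $\min(\alpha^{7/2}/\xi,\ \alpha^2/\xi^2)$. This range is nonempty for $f\gg\alpha^{5/2}M_{\rm pl}$, which includes the QCD axion.

**Observational Implications.** Inside the window the only remaining evolution is annihilation, $\dot q=-\mu D_m\alpha^{4m+9}q^2$, with $D_2\simeq6.5\times10^{-7}$ [2]. A remnant that starts in the window at $q\gg q_-$ reaches the lower edge after

$$
t_m\simeq\frac{GM}{c_mD_m\,\alpha^{8m+10}},\qquad t_2\simeq3\times10^7\,\alpha^{-26}\,GM .\tag{7}
$$

No level grows before then. This time does not depend on the initial mass of the remnant, so Auger depletion does not shorten it.

An uncoupled $433$ level would instead grow at the rate $1.55\times10^{-8}\alpha^{17}\mu$. Its 175 $e$-folds would take $t_{\rm free}\simeq1.1\times10^{10}\alpha^{-18}GM$, so

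$$
\frac{t_2}{t_{\rm free}}\simeq40\left(\frac{0.3}{\alpha}\right)^8 .\tag{8}
$$

Extrapolating these leading-order expressions to a $10\,M_\odot$ BH gives:

| $\alpha$ | $q_-$ | $t_{\rm free}$ | $t_2$ |
|---|---|---|---|
| 0.25 | $8\times10^{-7}$ | $1\times10^9$ yr | $2\times10^{11}$ yr |
| 0.30 | $3\times10^{-6}$ | $5\times10^7$ yr | $2\times10^9$ yr |

The smallest coupling at which $m=3$ can act within a Gyr moves from $0.25$ to about $0.31$. Limits that treat successive stages as independent should be reexamined in this range. The $322$ annihilation line also persists throughout the delay, because no later stage forces the cloud back into the BH.

The table is an extrapolation, since the theorem does not say how small $\alpha$ must be. Relativistic corrections to $A_b$ reach factors of a few at these couplings [3, 4]. A coarse quadrature for the $p$-wave channel that feeds $433$ gives $T_b/A_b\sim10^{-4}$, independent of $\alpha$, which suggests that the window closes near $\alpha\simeq0.4$. This last figure is only an estimate.

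**Discussion.** The gravitational Auger effect destabilizes the first superradiant cloud at any mass. For higher clouds it switches off at a finite mass, and the remnant is heavy enough to suppress superradiance in the whole spectrum.

Our theorem concerns the rate equations and shares their approximations. It omits level shifts and mixing by the static potential of the cloud, as well as processes of higher order. It also assumes an isolated BH, and a companion could remove the remnant. Finally, the scalar must be real. The antiparticles of a complex scalar cannot make transitions into $P$, so they remain superradiant.

### References

1. O. Ning, B. R. Safdi and C. Welch, arXiv:2607.01317.
2. J. W. Foster and N. L. Rodd, arXiv:2611.18833.
3. M. Bošković, L. Gathercole, T. F. M. Spieksma and S. J. Witte, arXiv:2611.26541.
4. Z. Zhong, C. Yuan and X.-H. Ge, arXiv:2611.41497.
5. *Self-gravity in superradiant clouds of ultralight vectors: From ground-state protection to catalytic depletion*, arXiv:2612.37309.
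6. E. Cannizzaro, T. F. M. Spieksma and S. J. Witte, arXiv:2611.15865.
7. A. Arvanitaki and S. Dubovsky, Phys. Rev. D **83**, 044026 (2011); A. Arvanitaki, M. Baryakhtar and X. Huang, Phys. Rev. D **91**, 084011 (2015).
8. M. Baryakhtar, M. Galanis, R. Lasenby and O. Simon, Phys. Rev. D **103**, 095019 (2021).
9. S. Detweiler, Phys. Rev. D **22**, 2323 (1980); D. Baumann, H. S. Chia, J. Stout and L. ter Haar, JCAP **12** (2019) 006.
10. K. S. Thorne, Rev. Mod. Phys. **52**, 299 (1980).
11. NIST Digital Library of Mathematical Functions, Secs. 13.16 and 18.14.

---

# Supplemental Material

Section I collects the rates, and Sec. II bounds them uniformly over the spectrum. Section III proves the theorem, and Sec. IV treats the $n44$ tower.

Lengths are in units of $1/(\alpha\mu)$ and rates in units of $\mu$. The symbol $C$ denotes positive constants that depend only on $m$. We write $s=1/(m+1)$ and

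$$
R_b=a_bx^\ell e^{-x/n}{}_1F_1(\ell+1-n;2\ell+2;2x/n),\qquad R_P=a_Px^me^{-sx},
$$

$$
a_b=\Big(\frac2n\Big)^{\ell+3/2}\frac{1}{(2\ell+1)!}\sqrt{\frac{(n+\ell)!}{2n(n-\ell-1)!}},\qquad \rho=R_PR_b,\qquad \Delta=\frac{s^2-n^{-2}}2 .
$$

Thus $\omega_b-\omega_P\simeq\mu\alpha^2\Delta$.

## I. Rates in the Background of One Level

### A. Horizon rates

A wave of frequency $\omega$ that behaves as $c\,x^jY_{jk}$ near the BH is absorbed at the rate $|c|^2H_{jk}$, where [2, 9]

$$
H_{jk}(\omega)=\frac{\tilde r_+B_j}{2}\,\frac{\omega-k\Omega_H}{\mu}\,\alpha^{4j+5}\prod_{i=1}^j\left[1-\chi^2+\frac{(k\chi-2\tilde r_+\alpha\omega/\mu)^2}{i^2}\right].\tag{S1}
$$

Here $\chi$ is the spin, $\tilde r_+=1+\sqrt{1-\chi^2}$, and $B_j=4^{j+1}\binom{2j}{j}^{-2}\le4$. At threshold, $\chi=2\tilde r_+\alpha\omega_P/(m\mu)\le4\alpha/m$. For fixed $\ell$ and $k\neq m$, and uniformly in $n$,

$$
\Gamma_b=-a_b^2H_{\ell k}(\omega_b)=B_\ell\left(\frac km-1\right)a_b^2\,\alpha^{4\ell+5}\,[1+O(\alpha^2)].\tag{S2}
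$$

### B. Auger rates

We take these from the SM of Ref. [2]. The partner has energy $\epsilon=-s^2+1/(2n^2)$ and azimuthal number $k_X=2m-k$. Its source in partial wave $j$ is $S_j=R_P\sum_LG_{jL}V_L$, with

$$
V_L=-\frac{4\pi D_L}{2L+1}\left[x^{-L-1}\!\int_0^x\! y^{L+2}\rho\,dy+x^L\!\int_x^\infty\! y^{1-L}\rho\,dy-\delta_{L1}\,x\!\int_0^\infty\!\rho\,dy\right].\tag{S3}
$$

The angular factors are $D_L=\int Y^*_{L,m-k}Y^*_{\ell k}Y_{mm}\,d\Omega$ and $G_{jL}=\int Y^*_{jk_X}Y_{L,m-k}Y_{mm}\,d\Omega$. The last term in Eq. (S3) is the recoil.

For $\epsilon<0$, set $\nu=(-2\epsilon)^{-1/2}$ and $z=2x/\nu$. Then

$$
A_b=\sum_j|u_j|^2H_{jk_X}(2\omega_P-\omega_b),\qquad u_j=-\frac{2}{2j+1}\int_0^\infty x^{1-j}w_jS_j\,dx,\tag{S4}
$$

where $w_j=\Gamma(j+1-\nu)\,z^jW_{\nu,j+1/2}(z)/(2j)!$ and $W$ is the Whittaker function.

For $\epsilon>0$, $A_b=4\alpha^2(2\epsilon)^{-1/2}\sum_j|I_j|^2$, where $I_j$ is the overlap of $xS_j$ with the regular Coulomb wave.

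### C. Graviton transitions

The mass multipole of order $L\ge2$ radiates the power [10]

$$
\frac{G(L+1)(L+2)}{L(L-1)\,L!\,(2L+1)!!}\Big\langle\big(\partial_t^{L+1}\mathcal I_{i_1\dots i_L}\big)^2\Big\rangle .
$$

We insert the beat density of $b$ and $P$, use $\mathcal I_{i_1\dots i_L}^2=\frac{4\pi L!}{(2L+1)!!}\sum_M|\int\varrho\, r^LY^*_{LM}\,d^3r|^2$ for a mass density $\varrho$, and divide by the transition energy. This gives

$$
T_b^{(L)}=\frac{8\pi(L+1)(L+2)}{L(L-1)\,[(2L+1)!!]^2}\,\Delta^{2L+1}D_L^2Q_L^2\,\alpha^{2L+3},\qquad Q_L=\int_0^\infty x^{L+2}\rho\,dx .\tag{S5}
$$

Different multipoles add in the power, so any one of them bounds $T_b$ from below when $\Delta>0$.

The lowest moment has a closed form. The Laplace transform of ${}_1F_1$ gives

$$
\int_0^\infty x^{\ell+1}e^{-\sigma x}R_b\,dx=a_b(2\ell+1)!\,\frac{(\sigma-1/n)^{n-\ell-1}}{(\sigma+1/n)^{n+\ell+1}} .
$$

Differentiating in $\sigma$,

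$$
J(\sigma)\equiv\int_0^\infty x^{\ell+2}e^{-\sigma x}R_b\,dx=2a_b(2\ell+1)!\,\frac{(\ell+1)\sigma-1}{(\sigma^2-n^{-2})^{\ell+2}}\left(\frac{n\sigma-1}{n\sigma+1}\right)^n.\tag{S6}
$$

For $\ell>m$ it follows that

$$
Q_{\ell-m}=a_PJ(s)=\frac{2a_Pa_b(2\ell+1)!\,(\ell-m)\,s\,Z_n}{(2\Delta)^{\ell+2}},\qquad Z_n=\left(\frac{n-m-1}{n+m+1}\right)^n.\tag{S7}
$$

This never vanishes. Also $Z_n$ increases with $n$, so $Z_n\ge Z_{m+2}>0$.

For $\ell=k=m+1$, the leading radiation comes from the mass octupole and the current quadrupole. The latter radiates the power $\frac{16}{45}G\langle(\partial_t^3\mathcal J_{ij})^2\rangle$, where $\mathcal J_{ij}$ is the symmetric trace-free part of $\frac12\{x_i,L_j\}$.

Let $x_-=x_1-ix_2$ and $d=\langle P|x_-|b\rangle$, so that $|d|^2=\frac{2m+2}{2m+3}Q_1^2$. Using $\langle P|L_-=0$ and $[L_-,x_3]=x_-$,

$$
\langle P|\tfrac12\{x_-,L_3\}|b\rangle=(m+\tfrac12)\,d,\qquad\langle P|\tfrac12\{x_3,L_-\}|b\rangle=-\tfrac12\,d .
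$$

Hence $\sum_{ij}|\langle P|\mathcal J_{ij}|b\rangle|^2=m^2|d|^2/4$. Time averaging supplies a factor of two, and

$$
T_b^{\rm cur}=\frac{16\,m^2(m+1)}{45(2m+3)}\Delta^5Q_1^2\,\alpha^9=\frac{2m^2a_P^2\,[(2m+3)!]^2Z_n^2}{45(m+1)(2m+3)(2\Delta)^{2m+1}}\,a_b^2\,\alpha^9 .\tag{S8}
$$

For $322\to211$ this is $5.18\times10^{-6}\alpha^9$, and the octupole adds 1%. The total agrees with the coefficient $5\times10^{-6}$ of Ref. [8].

## II. Uniform Bounds

In this section $k>m$, so that $\ell\ge m+1$ and $n\ge m+2$. We show that all three rates are controlled by the same factor $a_b^2$.

**Superradiance.** For $|k|\le j$ and $\omega<\mu$, we have $|k\chi-2\tilde r_+\alpha\omega/\mu|\le4\alpha(j+1)$. Since $\prod_i(1+y^2/i^2)\le e^{\pi|y|}$, Eq. (S1) gives $|H_{jk}|\le C^{j+1}\alpha^{4j+5}$. Therefore

$$
0<\Gamma_b\le C^\ell a_b^2\,\alpha^{4\ell+5}.\tag{S9}
$$

**Transitions.** For $\ell\ge m+2$, keep only $L=\ell-m$. The formula for stretched Clebsch–Gordan coefficients gives

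$$
D_L^2=\frac{(2L+1)(2m+1)}{4\pi(2\ell+1)}\,\frac{\binom{2L}{L}\binom{2m}{m}}{\binom{2\ell}{\ell}}\,\frac{\binom{2L}{L+k-m}}{\binom{2\ell}{\ell+k}}\ge\frac{16^{-\ell}}{4\pi}.
$$

We also have $1/C\le2\Delta<1$ and $(2\ell+1)!\ge(2L+1)!!$. Equations (S5), (S7) and (S8) then imply

$$
T_b\ge C^{-\ell}a_b^2\,\alpha^{2(\ell-m)+3}\quad(\ell\ge m+2),\qquad T_b\ge C^{-1}a_b^2\,\alpha^9\quad(\ell=m+1).\tag{S10}
$$

**Auger scattering.** Here $\epsilon<0$ and $k_X<m$, so the partner is absorbed and $A_b\ge0$.

We first bound $w_j$. For $j\ge\nu$, the integral representation of $W$ [11] reads

$$
w_j=\frac{e^{-z/2}}{(2j)!}\int_0^\infty e^{-y}y^{j-\nu}(y+z)^{j+\nu}\,dy .
$$

Apply $r^pe^{-r/2}\le2^p\,\Gamma(p+1)$ with $r=y+z$, and then the log-convexity of the gamma function:

$$
0<w_j\le2^{2j+1}\,\frac{\Gamma(j+1+\nu)\,\Gamma(j+1-\nu)}{(2j)!}\le2^{2j+1}.
$$

Since $\nu<m+1$, only finitely many $j$ have $j<\nu$. By Eq. (2), $\nu$ is never an integer, and its values accumulate only at the irrational number $(m+1)/\sqrt2$. It therefore stays in a compact set free of poles, and these $w_j$ are uniformly bounded too.

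Next, the Laguerre inequality $e^{-z/2}|L_p^{(a)}(z)|\le L_p^{(a)}(0)$ for $a\ge0$ [11] gives $|R_b|\le a_bx^\ell$. The angular factors obey $|D_L|,|G_{jL}|\le\sup|Y_{mm}|$ by the Cauchy–Schwarz inequality. With or without the recoil term, Eq. (S3) then gives

$$
|V_L|\le Cx^L\int_0^\infty y^{1-L}|\rho|\,dy\le Ca_bx^L\int_0^\infty y^{1+m+\ell-L}e^{-sy}\,dy\le Ca_bx^L .
$$

The last step uses the triangle rule $|\ell-L|\le m$. The rule $|L-j|\le m$ likewise confines the power of $x$ in Eq. (S4) to $[1,2m+1]$. Hence $|u_j|\le C^{j+1}a_b$.

The allowed partial waves satisfy $|\ell-2m|\le j\le\ell+2m$. The lower limit follows from the triangle rules when $\ell\ge2m$, and from $j\ge k_X\ge2m-\ell$ otherwise. Thus

$$
0\le A_b\le C^\ell a_b^2\,\alpha^{4|\ell-2m|+5}.\tag{S11}
$$

A quartic adds to $S_j$ a term bounded by $C(\xi-1)R_P^2|R_b|$. In Eq. (S4) it carries a power of $x$ in $[1,4m+1]$, so Eq. (S11) holds with an extra factor $\xi^2$.

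**Ratios.** The factor $a_b^2$ cancels between these bounds. For $m\ge2$ and small $\alpha$,

$$
\frac{\Gamma_b}{T_b}\le C^\ell\alpha^{2\ell+2m+2}\le C\alpha^{4m+6}\qquad(\ell\ge m+2),\tag{S12}
$$

$$
\frac{A_b}{T_b}\le C^\ell\alpha^{2-2m+2|\ell-2m|}\le C\alpha^{2-2m}\qquad(\ell\ge m+2).\tag{S13}
$$

The constants in the final bounds are larger, but they do not depend on $b$. For $\ell=m+1$ we have $A_b/T_b\le C\alpha^{4m-8}$, which also obeys the final bound in Eq. (S13).

## III. Proof of the Theorem

### A. The case $m=1$

For $b=322$, $a_b^2=8/98415$ and $B_2=16/9$, so $\Gamma_b\simeq1.445\times10^{-4}\alpha^{13}$. Section I C gives $T_b\simeq5.2\times10^{-6}\alpha^9$.

Reference [2] gives $|u_0|\simeq0.1828$, so $A_b\simeq4u_0^2\alpha^5\simeq0.134\,\alpha^5$. Then $T_b^2/(4\Gamma_bA_b)\simeq4\times10^{-7}<1$, and $\gamma_b>0$ for every $q$. This proves part 1.

From here on $m\ge2$. Every $b\ne P$ belongs to one of the three classes below.

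### B. Superradiant levels: $k>m$

Define $c_m$ as the supremum over $n$ of the leading-order ratio $\Gamma_b/(\alpha^{4m}T_b)$ for $\ell=k=m+1$. It is positive and finite by Eqs. (S2) and (S10).

If $q<(1-\delta)q_-$, some level in this tower has $\Gamma_b>qT_b$. Since $A_b\ge0$, that level grows.

For stability, Eqs. (S12) and (S13) give, for every level with $k>m$,

$$
\frac{\gamma_b}{qT_b}\le\frac{q_-}{q}\,[1+O(\alpha^2)]-1+Cq\,\alpha^{2-2m}.\tag{S14}
$$

The right side is convex in $q$, so it suffices to check the two endpoints of the claimed range.

- At $q=(1+\delta)q_-$ it tends to $-\delta/(1+\delta)$.
- For $m=2$ and $q\sim\alpha^{7/2}$ it tends to $-1$.
- For $m\ge3$ and $q=c_m'\alpha^{4m-8}$ it is at most $O(\alpha^8)-1+Cc_m'\alpha^{2m-6}$, which is negative for small $c_m'$.

It remains to evaluate $c_2$. Equations (S2) and (S8) give

$$
\Gamma_{n33}=\tfrac8{25}\,a_b^2\alpha^{17},\qquad T^{\rm cur}_{n33}=1\,032\,192\,\frac{Z_n^2}{(1-y^2)^5}\,a_b^2\alpha^9,\qquad y=\frac3n\le\frac34 .
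$$

Their ratio is Eq. (4). The logarithm of its $n$-dependent factor is

$$
5\ln(1-y^2)+\frac{12\operatorname{artanh}y}{y}=12+\sum_{i\ge1}\frac{2i-5}{i(2i+1)}\,y^{2i}.
$$

The first term of the sum is $-y^2$ and the second is negative. The rest total less than $y^6/[3(1-y^2)]<y^2/4$. The sum is therefore negative, and $c_2\le e^{12}/3\,225\,600<0.0505$.

For a lower bound, include the octupole at $n\to\infty$. There $J\propto(4\sigma-1)\sigma^{-10}e^{-2/\sigma}$, so $Q_3/Q_1=J''(s)/J(s)=-162$. With $D_3^2=1/(18\pi)$ and $\Delta=1/18$, Eq. (S5) gives $T^{(3)}/T^{\rm cur}=1/56$. Hence $c_2\ge\frac{56}{57}\,e^{12}/3\,225\,600>0.0495$. This completes part 2.

### C. Absorbed levels above the cloud: $k\le m$, $n>m+1$

Here $\omega_b>\omega_P\ge k\Omega_H$, so $\Gamma_b<0$, and $T_b\ge0$. The partner is bound and has $2\omega_P-\omega_b<\omega_P\le k_X\Omega_H$. It is therefore superradiant, and $A_b\le0$.

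No term in Eq. (1) is positive, so these levels are damped for every $q$.

### D. The remaining levels: $n\le m+1$

This set is finite, and all its members have $k\le m-1$. By Eq. (S2), $\Gamma_b\le-C^{-1}\alpha^{4\ell+5}$. Two processes can feed these levels.

*Transitions from $P$.* For $\ell\le m-2$, $|T_b|\le C\alpha^7$. For $\ell=m-1$, parity forbids the mass quadrupole, so $|T_b|\le C\alpha^9$. A level with $\ell=m$ shares the shell of $P$. Its transition frequency is at most of order $\mu\alpha^4$, so $|T_b|\le C\alpha^{17}$. In all three cases,

$$
q\,|T_b|/|\Gamma_b|\le Cq\,\alpha^{8-4m}.\tag{S15}
$$

*Auger scattering.* Since $k_X\ge m+1$, a bound partner is superradiant and gives $A_b\le0$. A gain requires emission, that is $2n^2<(m+1)^2$, and then $A_b\le C\alpha^2$.

For $m\ge3$, emission requires $\ell\le m-2$. If $q\le c_m'\alpha^{4m-8}$, then $q^2A_b/|\Gamma_b|\le C\alpha^{4m-11}\to0$, and Eq. (S15) is small for small $c_m'$. All these levels are then damped.

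Conversely, take $b=|m,m-1,m-1\rangle$. Equation (S8), applied to this pair, gives $-T_b\ge\alpha^9/C$. We also have $|\Gamma_b|\le C\alpha^{4m+1}$ and, by Eq. (2), $|A_b|\le C\alpha^{4m+9}$. This level therefore grows for $c_m''\alpha^{4m-8}\le q\le1$ if $c_m''$ is large. Together with Secs. III B and III C, this proves part 4.

For $m=2$ and $q=O(\alpha^{7/2})$, Eq. (S15) tends to zero. The emission gain of $100$ and $200$ is $O(\alpha^9)$, negligible against their $\alpha^5$ absorption. Only the levels $21k$ remain, with

$$
\gamma_{21k}\simeq-\frac{2-k}{12}\,\alpha^9+g_k\,\alpha^2q^2 .\tag{S16}
$$

Reference [2] gives $g_1=24(I_3^2+I_5^2)$, with $I_3\simeq0.01532$ and $I_5\simeq4.43\times10^{-4}$.

For $k=0$ and $-1$ only $j=5$ contributes. The interaction is rotationally invariant and the initial pair has total angular momentum $|4,4\rangle$. The $j=5$ rates are therefore proportional to $\langle1,k;5,4-k|4,4\rangle^2$, which equals $1/55$, $9/55$ and $45/55$ for $k=1,0,-1$. Thus

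$$
g_1\simeq5.64\times10^{-3},\qquad g_0\simeq4\times10^{-5},\qquad g_{-1}\simeq2\times10^{-4}.
$$

The level $211$ has the largest gain and the smallest loss, so it is the first to grow. It does so at $q_+=(12g_1)^{-1/2}\alpha^{7/2}\simeq3.84\,\alpha^{7/2}$. Its transition term is also a gain, so it grows for all larger $q$. This proves part 3. ∎

## IV. The $n44$ Tower

For $m=2$ and $\ell=k=4$, the $s$-wave amplitude and the leading graviton transition both involve only $L=2$. Write $V_2=-\frac{4\pi}5D_2Q_2\,\varphi(x)$, so that $\varphi\to x^{-3}$ at large $x$. Equations (S4) and (S5) give

$$
A_b=\frac{64\pi}{25}D_2^2Q_2^2\Lambda^2\alpha^5,\qquad T_b=\frac{16\pi}{75}D_2^2Q_2^2\Delta^5\alpha^7,\qquad\frac{T_b}{A_b}=\frac{\Delta^5\alpha^2}{12\Lambda^2},\tag{S17}
$$

where $\Lambda=\int_0^\infty x\,w_0R_P\,\varphi\,dx$. Here $D_2$ is the angular factor of Eq. (S3).

To evaluate $\Lambda$, define $\Phi(u)=\int_0^\infty x^4e^{-ux}\varphi\,dx$ and $\Phi_1(u)=\int_0^\infty x^3e^{-ux}\varphi\,dx$, so that $\Phi=-\Phi_1'$. Multiplying Poisson's equation by $x^4e^{-ux}$ and integrating by parts gives $u^2\Phi-6u\Phi_1=-5F(u)$, where $F(u)=J(s+u)/J(s)$ is known from Eq. (S6). The solution with $\Phi_1\sim1/u$ at small $u$ gives

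$$
\Phi(u)=\frac1{u^7}\left[30\int_0^uv^4F(v)\,dv-5u^5F(u)\right].\tag{S18}
$$

Next set $\beta=1/\nu$ and use $w_0=x\int_\beta^\infty e^{-px}[(p+\beta)/(p-\beta)]^\nu dp$, continued analytically in $\nu$. The substitution $p=\beta(1+t)/(1-t)$ yields

$$
\Lambda=2\beta a_P\sum_{i\ge0}f_i\,\mathrm B(i+1-\nu,6),\qquad\sum_if_it^i=\frac{\Phi\big(p(t)+s\big)}{(1-t)^7},\tag{S19}
$$

where $\mathrm B$ is the beta function.

As $n\to\infty$, $\nu=3/\sqrt2$ and $J\propto(5\sigma-1)\sigma^{-12}e^{-2/\sigma}$, so the integral in Eq. (S18) is elementary. The first terms are:

| $i$ | $f_i$ | $\mathrm B(i+1-\nu,6)$ |
|---|---|---|
| 0 | $0.01311$ | $47.86$ |
| 1 | $-0.00270$ | $-11.00$ |
| 2 | $-0.0071$ | $0.227$ |
| 3 | $-0.001$ | $0.029$ |

They give $\Lambda\simeq5.57\times10^{-3}$. For $n=5$, $F=(1+15u/8)^{-11}$ and $\Lambda\simeq9.9\times10^{-4}$. Inserting these values into Eq. (S17) gives Eq. (5).

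As a check, the same method applied to $211+211\to322+\mathrm{BH}$ without recoil gives $|u_0|/2\simeq0.14$, matching the value $0.143$ of Ref. [2].
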